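\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\G}{\mathcal G}
\newcommand{\p}{\partial}
\newcommand{\tc}{\widetilde\chi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Wetting and merging of inviscid liquid wedges at arbitrary angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of self-similar capillary flows in which a wedge of ideal liquid spreads on a wall or recedes from it, for every wedge angle and every contact angle. We also construct the flow in which two equal wedges of any angle merge at their tips; its time reversal is the pinch-off of a liquid sheet. These problems were posed and solved numerically by Keller--Miksis and Keller--Milewski--Vanden-Broeck. The liquid never overlaps itself, and the curvature and velocity are locally bounded. The free surface is allowed to touch itself or the wall tangentially. We show that it does not do so, and hence that the solution is classical, when the initial and prescribed contact angles are close. The proof combines degree theory with a large-data curvature estimate based on Koebe's distortion theorem.
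\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equations}
We identify $\R^2$ with $\mathbb C$ and consider an ideal liquid in the solid corner $S=\{0<\arg x<\Theta\}$, where $0<\Theta\le\pi$. The case $\Theta=\pi$ is a flat wall. The liquid occupies $\Omega(t)\subset S$ and has velocity $\nabla\Phi$. In units where the surface tension is $1$ and the density is $9/4$,
\begin{equation}\label{eq:euler}
\begin{cases}
\Delta\Phi=0&\text{in }\Omega(t),\\
\p_n\Phi=\text{normal velocity of }\p\Omega(t)&\text{on }\p\Omega(t),\\
-\frac94\big(\Phi_t+\frac12|\nabla\Phi|^2\big)=\text{curvature}&\text{on the free surface}.
\end{cases}
\end{equation}
The free surface meets the wall at a prescribed angle $\beta\in(0,\pi)$, measured in the liquid. At $t=0$ the liquid is at rest in the wedge $\Omega_0=\{0<\arg x<\theta\}$, with $0<\theta<\Theta$. We set
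\[
e=e^{i\theta},\qquad \beta_0=\pi-\Theta+\theta,\qquad \vartheta_0=\beta+\Theta-\pi .
\]
Thus $\beta_0$ is the initial contact angle on the wall $\{\arg x=\Theta\}$, and $\vartheta_0-\theta=\beta-\beta_0$ is the mismatch that drives the motion. Since the data have no length scale, we look for
\begin{equation}\label{eq:ansatz}
\Omega(t)=t^{2/3}\Omega,\qquad \Phi(x,t)=\tfrac23t^{1/3}\Psi(t^{-2/3}x).
\end{equation}

Let $\gamma(s)$, $s\ge0$, be the free boundary of $\Omega$, parametrized by arclength from the contact point $\gamma(0)=ae^{i\Theta}$. Here $a>0$ if $\Theta<\pi$, and $a\in\R$ if $\Theta=\pi$. The \emph{dry wall} is $\{re^{i\Theta}:r>a\}$, and the \emph{wet wall} is the rest of $\p S$. Write $\tau=\gamma'=e^{i\vartheta}$. The outward normal is $n=i\tau$ and the curvature is $\kappa=-\vartheta'$. With $u=\nabla\Psi$, the problem becomes
\begin{equation}\label{eq:kin}
\Delta\Psi=0\ \text{ in }\Omega,\qquad u\cdot n=x\cdot n\ \text{ on }\p\Omega,\qquad\vartheta(0)=\vartheta_0,
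\end{equation}
together with
\begin{equation}\label{eq:dyn}
\kappa=p\ \text{ on }\gamma,\qquad p:=-\tfrac12\Psi+x\cdot u-\tfrac12|u|^2 .
\end{equation}
We measure the distance from the resting wedge by the kinetic energy and the excess length,
\[
K=\frac12\int_\Omega|u|^2,\qquad X=\int_0^\infty(1-\cos\phi)\,ds,\qquad\text{where }\phi=\vartheta-\theta .
\]

\subsection{Historical background}

\subsubsection*{Wetting and merging}
Keller and Miksis \cite{KM} introduced the scaling \eqref{eq:ansatz} in 1983. They computed two families of flows: the recoil of a free wedge, and the motion of a wedge along a wall. Keller, Milewski and Vanden-Broeck computed merging and wetting flows in \cite{KMV1}, and used them in \cite{KMV2} to describe a liquid sheet just before it breaks. Linearized wetting problems were solved by Lawrie \cite{La} and Lawrie--King \cite{LK}. King \cite{Ki} studied slender wedges, and Billingham--King \cite{BK1,BK2} an interface meeting a plate and the coalescence of drops. For the full nonlinear equations, these works are numerical or asymptotic.

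\subsubsection*{Moving contact points}
Ming and Wang \cite{MW1,MW2} proved local well-posedness for capillary-gravity waves with acute contact angles and a dynamic contact law. For Stokes flow with a fixed angle, see \cite{GKLMS}. These theories start from regular data satisfying compatibility conditions at the contact point. Our data violate the contact condition, and the initial speed of the contact point is infinite.

\subsubsection*{Rigorous self-similar solutions}
To our knowledge, the only existence theorem for \eqref{eq:kin}--\eqref{eq:dyn} is due to Carballeira, Castro-L\'opez, Garc\'ia-Ju\'arez, G\'omez-Serrano and Pasquariello \cite{CCGGP}. They construct the recoil of a nearly flat wedge as a graph of small slope. In our notation this is the case $\Theta=\pi$, $\beta=\pi/2$, $|\theta-\pi/2|\ll1$. We use two of their techniques. The first is the energy balance obtained from scaling, combined with a dissipative regularization and a degree argument (see also Jia--\v Sver\'ak \cite{JS} for the Navier--Stokes equations). The second is their use of the momentum flux to rule out steep short waves in the far field, which enters Proposition~\ref{prop:flat}.

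\subsubsection*{Self-contact}
Large capillary waves overhang and eventually enclose bubbles, as Crapper's explicit waves show \cite{Cr}. Beyond that point the formula describes an overlapping liquid. Vanden-Broeck and Keller \cite{VK} continued the family without overlap by pressurizing the bubbles. We keep all bubbles at the ambient pressure, and let touching sheets press on each other, as in an obstacle problem.

\subsection{Self-similar solutions and main results}

\begin{dfn}\label{def:profile}
A \emph{profile} consists of a unit speed curve $\gamma\in C^{1,1}_{\rm loc}([0,\infty);\overline S)$, a simply connected domain $\Omega\subset S$, a function $\Psi$ on $\Omega$ and a function $\lambda\in L^\infty_{\rm loc}([0,\infty))$, with the following properties.
\begin{enumerate}
\item[(a)] A conformal bijection from the upper half-plane onto $\Omega$ extends continuously to $\R$, where it runs once through $\gamma$ backwards and then through the wet wall.
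\item[(b)] The velocity $u$ is bounded on bounded sets and extends continuously to each $\gamma(s)$, $s>0$, from the liquid side of that arc. The equations \eqref{eq:kin} hold.
\item[(c)] We have $\kappa=p-\lambda$ almost everywhere. The contact pressure $\lambda$ is nonnegative and vanishes outside the \emph{contact set}
\[
\Z=\{s>0:\ \gamma(s)\in\p S,\ \text{ or }\gamma(s)=\gamma(s')\text{ for some }s'\neq s\}.
\]
Moreover $\lambda(s)=\lambda(s')$ at almost every double point $\gamma(s)=\gamma(s')$.
\end{enumerate}
The profile is \emph{classical} if $\Z=\emptyset$.
\end{dfn}

We call $(\Theta,\theta,\beta)$ \emph{admissible} if either $\Theta=\pi$, with no restriction on $\theta,\beta\in(0,\pi)$, or $\Theta<\pi$ and $|\vartheta_0|<\theta$.

\begin{thm}\label{thm:main}
For every admissible $(\Theta,\theta,\beta)$ there is a profile such that the distance from $\gamma(s)$ to the ray $\R_+e$ tends to zero as $s\to\infty$, and
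\begin{equation}\label{eq:energy}
K+X=a(\cos\beta-\cos\beta_0).
\end{equation}
The set $\Z$ is closed in $[0,\infty)$ and has finite measure, and $\gamma$ is $C^\infty$ on $(0,\infty)\setminus\Z$. At each contact, either exactly two arcs touch with opposite tangents, or one arc is tangent to the dry wall.
\end{thm}

\begin{thm}\label{thm:classical}
Given $0<\theta<\Theta\le\pi$, there is $\eta>0$ with the following property. For every admissible $\beta$ with $|\beta-\beta_0|\le\eta$, the profile in Theorem~\ref{thm:main} can be chosen classical, with $|\vartheta-\theta|\le1/10$ everywhere.
\end{thm}

In the next corollaries, a \emph{flow} is the evolution \eqref{eq:ansatz} generated by such a profile, or by its reflections. As $t\downarrow0$, the free surface is within Hausdorff distance $O(t^{2/3})$ of the initial one, and the velocity is $O(t^{1/3})$ in $L^2$.

\begin{cor}[Spreading and receding on a flat wall]\label{cor:wall}
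For all $\theta,\beta\in(0,\pi)$, a resting wedge of angle $\theta$ on a flat wall generates a flow with contact angle $\beta$. The contact point travels the distance $|a|t^{2/3}$. It advances if $\beta<\theta$ and recedes if $\beta>\theta$.
\end{cor}

\begin{cor}[Merging and pinch-off]\label{cor:merge}
For every $\theta\in(0,\pi/2)$, the resting double wedge $\{|x_2|<|x_1|\tan\theta\}$ generates a flow in which the two wedges are joined by a neck of width $2at^{2/3}$, with $a>0$. Reversing time gives a connected sheet that pinches off at $t=0$.
\end{cor}

\begin{cor}[A wedge touching a wall with its tip]\label{cor:tip}
Let $0<\theta<\pi/2$ and $|\beta-\pi/2|<\theta$. The resting wedge $\{|x_2|<x_1\tan\theta\}$ generates a flow that wets a segment of length $2at^{2/3}>0$ of the wall $\{x_1=0\}$, with contact angle $\beta$.
\end{cor}

\begin{rem}
By (c), $\int\lambda\,Y\cdot n\,ds=0$ for every compactly supported continuous field $Y$ tangent to the walls. The contact pressure therefore does no work, and it cancels in the weak form of the momentum equation.
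\end{rem}

\begin{rem}[What is not proved]
Outside the range of Theorem~\ref{thm:classical}, and in particular in Corollary~\ref{cor:merge}, we do not decide whether $\Z$ is empty. We do not prove uniqueness. For $\Theta<\pi$, the identity \eqref{eq:energy} with $a>0$ excludes $\vartheta_0\geq\theta$, but the range $\vartheta_0\le-\theta$ is left open.
\end{rem}

\subsection{Discussion of the proof}
The energy balance bounds $K$, $X$ and $a$ for data of any size. The difficulty is to pass from these bounds to control of a curve that need not be a graph. Put
\begin{equation}\label{eq:chi}
\chi=\Psi-\tfrac12|x|^2,\qquad v=\nabla\chi=u-x,\qquad b=\tfrac14|x|^2-\tfrac12\chi .
\end{equation}
Then
\begin{equation}\label{eq:structure}
-\Delta\chi=2\ \text{ in }\Omega,\qquad\p_n\chi=0\ \text{ on }\p\Omega,\qquad p=b-\tfrac12|v|^2 .
\end{equation}

\textbf{\emph{Crests and necks.}} The minimum principle for $\chi$ bounds $b$, and hence $\kappa$, from above in any geometry. A piece of liquid attached by a narrow neck must then have a definite area. By \eqref{eq:structure}, a definite flux passes through the neck, and this costs too much kinetic energy.

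\textbf{\emph{Troughs.}} In a conformal variable, the term $-\frac12|v|^2$ gives a boundary Liouville equation. For such equations, concentration requires a total turning of at least $\pi$; compare Brezis--Merle \cite{BM} and Da Lio--Martinazzi--Rivi\`ere \cite{DMR}. An embedded trough can turn by $\pi$, so the problem is critical. Koebe's theorem shows that a trough which is sharp at one scale is cusp-like at all larger scales. Each of these scales then adds a definite amount of turning, which is impossible.

\textbf{\emph{Regularization.}} We pin the curve to the ray at distance $R$, damp it near the pinned end, and add a bounded repulsion of range $\epsilon$. Pinning and damping have the good sign in the energy balance. Since our curvature estimate is local, Theorem~\ref{thm:main} requires no information on the waves at infinity.

\subsection{Outline}
Section~\ref{sec:form} sets up the regularized problem. Section~\ref{sec:energy} contains the energy and momentum estimates, and Section~\ref{sec:curv} the pointwise bounds. Compactness is proved in Section~\ref{sec:compact}, and the degree is computed in Section~\ref{sec:degree}. Section~\ref{sec:limit} removes the regularization.

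\subsection{Notation}
We write $B_r$ for the disc of radius $r$ about $0$, $\HH$ for the upper half-plane, $D_N=\HH\cap B_N$ and $\langle x\rangle^2=1+|x|^2$. For an interval $I$, the interval $2I$ has the same center and twice the length.

\section{Formulation and preliminaries}\label{sec:form}

\subsection{The path of parameters}
Fix an admissible triple, denote its corner angle by $\Theta_*$, and put $\phi_*=\frac1{10}\min(1,\Theta_*-\theta)$. Keeping $\theta$ fixed, we join this triple to $(\pi,\theta,\theta)$ by a compact path of admissible triples.
\begin{itemize}
\item The \emph{first part} is present only if $\Theta_*<\pi$. If $\vartheta_0\le0$, we raise $\vartheta_0$ to $\theta/2$. We then raise $\Theta$ to $\pi$ with $\vartheta_0$ fixed. On this part $\cos\vartheta_0-\cos\theta$ has a positive lower bound, and $\beta<\beta_0$.
\item On the \emph{second part}, $\Theta=\pi$ and $\beta=\vartheta_0$ moves monotonically to $\theta$.
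\end{itemize}
All constants are uniform along the path. We shall choose, in this order, large constants $M$ and $M_1$, a small $a_0>0$, and a large $\sigma_0$. Then $R$ is any sufficiently large number, and $0<\epsilon\le\frac14$.

\subsection{Pinned curves}
Let $\vartheta\in C^{1/4}([0,1])$ satisfy $\int_0^1\sin(\Theta-\vartheta)>0$. There are unique $a\in\R$ and $\ell>0$ with
\[
ae^{i\Theta}+\ell\int_0^1e^{i\vartheta}=Re .
\]
We regard $\vartheta$ as a function of $s\in[0,\ell]$ by rescaling. It defines an arc $\gamma$ from $ae^{i\Theta}$ to $Re$, the \emph{free arc}. For $s>\ell$ we continue $\gamma$ along the ray $[R,\infty)e$, with $\vartheta=\theta$. Projecting onto $e$ gives
\begin{equation}\label{eq:length}
\ell-R=X+a\cos\beta_0 .
\end{equation}

\begin{dfn}
The curve $\gamma$ is a \emph{pinned curve} if it is injective, $\gamma(s)\in S$ for $s>0$, and
\[
\Theta-\pi<\vartheta(0)<\Theta,\qquad|\phi(\ell)|<\phi_*,\qquad X+|a|<M .
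\]
On the first part of the path we also require $a>a_0$. We let $\Omega$ be the domain between $\gamma$ and the wet wall.
\end{dfn}

These conditions are open. By \eqref{eq:length} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:radial}
\int_0^\infty\Big(1-\frac d{ds}|\gamma|\Big)ds\le2M,\qquad|\gamma(s)-se|\le M+\sqrt{2Ms}.
\end{equation}
In particular, the free arc lies in $B_{R+2M}\subset B_{2R}$. Call $r>M$ \emph{good} if $|\gamma(s)|=r$ for exactly one $s$. By \eqref{eq:radial} and the area formula, the remaining $r>M$ form a set of measure at most $2M$. For good $r$, the set $\Omega\cap\p B_r$ is a single arc and $\Omega\cap B_r$ is a Jordan domain.

The second inequality in \eqref{eq:radial} provides $T_0=T_0(M)>M+2$ and $c>0$ with the following property. Put $z_*=T_0e^{i\theta/2}$ and $z^*=T_0e^{i(\theta+\Theta_*)/2}$. Each point $x$ of the \emph{central ray} $[1,\infty)z_*$ lies in $\Omega$, at distance at least $c|x|\ge2$ from $\p\Omega$. The disc $z^*+B_2$ lies in $S\setminus\overline\Omega$.

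Let $f:\HH\to\Omega$ be the conformal bijection with $f(i)=z_*$ and $f(\infty)=\infty$.

\begin{lem}\label{lem:local}
For each $T$ there are $N\geq2$ and $T'\ge T$, depending only on $T$, $M$ and the path, such that $\Omega\cap B_T\subset f(D_N)$ and $f(D_{N+1})\subset B_{T'}$.
\end{lem}

\begin{proof}
Choose a good $r$ in $[T+T_0,T+T_0+3M]$. By the length--area inequality, some semicircle of radius in $[2,N]$ has an image of spherical length at most $C(\log(N/2))^{-1/2}$. This image meets the central ray and ends on $\p\Omega$, so its Euclidean length is at least $2$. For large $N$ it therefore avoids $B_r$. Since $\Omega\cap B_r$ is connected and contains $z_*$, it lies in $f(D_N)$.

Similarly, some good arc $\Omega\cap\p B_r$ with $T_0<r<T'$ has a preimage whose spherical length tends to zero as $T'\to\infty$. This preimage meets $[1,\infty)i$ and ends on $\R$. For large $T'$ it avoids $D_{N+1}$, and then $f(D_{N+1})\subset B_r$.
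\end{proof}

The corners of $\Omega$ are the contact point, the pinned point $Re$, and the origin if $\Theta<\pi$. Let $\xi_j\in\R$ be their preimages and $\pi(1+\mu_j)$ their interior angles. The exponents at the contact point and the origin are negative, and $|\mu_j|\le1/20$ at $Re$. When working on $D_{N+1}$ we put
\[
w(\zeta)=\prod_{|\xi_j|\le N+1}(\zeta-\xi_j)^{\mu_j}.
\]
The boundary values of $\arg(f'/w)$ are H\"older continuous. Hence so is $\log(f'/w)$, up to the real axis, by Privalov's theorem on conjugate functions; see \cite[Chapter 3]{Po}. Let $m=|f'|\,d\xi$ be arclength pulled back to $\R$. Extending $|f'|$ evenly across $\R$, the Cauchy--Riemann equations give
\begin{equation}\label{eq:liouville}
-\Delta\log|f'|=2\Big(\kappa m-\pi\sum_j\mu_j\delta_{\xi_j}\Big),
\end{equation}
where $\kappa=0$ on the straight parts of $\p\Omega$. We shall also use the elementary bound
\begin{equation}\label{eq:elem}
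\int_{B_{10}}\frac{|\zeta|^{2\mu}}{|\zeta-\zeta_1|}\,dA(\zeta)\le C_{\delta}\big(1+|\zeta_1|^{\mu}\big),\qquad|\zeta_1|\le10,\quad-1+\delta\le\mu\le1,
\end{equation}
which holds for $\delta>0$ because $2\mu+1\geq\mu+\delta$.

\subsection{The regularized problem}
Let $L=4T'$, where $T'$ corresponds to $T=2R$ in Lemma~\ref{lem:local}. For a pinned curve, let $\Psi\in H^1(\Omega\cap B_L)$ be the harmonic function with $\p_n\Psi=x\cdot n$ on $\p\Omega$ and $\Psi=0$ on $\p B_L$. Define $p,\chi,v,b$ as before, and take the integral in $K$ over $\Omega\cap B_L$.

\begin{lem}\label{lem:b}
If $K<M$ and $|\Psi(z_*)|<M_1$, then $|\Psi(x)|\le C\sqrt{\log|x|}$ on the central ray in $B_{L/2}$, and
\[
b\le(P_0-1)\langle x\rangle^2\quad\text{on }\overline\Omega\cap B_{L/4}.
\]
The constants $C$ and $P_0\ge1$ depend on $M$ and $M_1$, but not on $R$ or $a_0$.
\end{lem}

\begin{proof}
By the mean value inequality, $\int|u|^2r\,dr\le CK$ along the central ray. The first claim follows by Cauchy--Schwarz. Given $x$, choose a good $r\in[|x|+T_0,|x|+T_0+4M]$ with $\int_{\Omega\cap\p B_r}|u|^2\le1$. On this arc $|\Psi|\le C\sqrt r$, so $\chi\ge-Cr^2$. By \eqref{eq:structure} and the weak minimum principle, $\chi\ge-Cr^2$ in $\Omega\cap B_r$.
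\end{proof}

Put $P(x)=P_0\langle x\rangle^2$. Let $\Gamma$ parametrize the boundary of the dry region: $\Gamma(s)=\gamma(s)$ for $s\ge0$, and $\Gamma(s)=(a-s)e^{i\Theta}$ for $s\le0$. The repulsion is
\begin{equation}\label{eq:lambda}
\lambda(s)=2P(\gamma(s))\Big(1-\frac{d(s)}\epsilon\Big)_+,\qquad
d(s)=\min_{s'\in\R}\Big\{|\Gamma(s)-\Gamma(s')|+\big(\sqrt\epsilon-|s-s'|\big)_+\Big\}.
\end{equation}
For the damping, fix a continuous function $0\le\sigma(x)\le\sigma_0$ that vanishes for $|x|\le R/4$ and equals $\sigma_0$ for $|x|\ge R/2$. Set
\[
\E=K+X+R\big(1-\cos\phi(\ell)\big)+\int_0^\ell\sigma\,(x\cdot n)^2ds .
\]

\begin{dfn}
Let $\mathcal U$ be the set of pinned curves with $\E+|a|<M$ and $|\Psi(z_*)|<M_1$. An \emph{approximate profile} is a curve in $\mathcal U$ such that $\vartheta(0)=\vartheta_0$ and
\begin{equation}\label{eq:reg}
\kappa=p-\lambda-\sigma\,x\cdot n\quad\text{on }(0,\ell).
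\end{equation}
\end{dfn}

For $R\ge4\sigma_0$ we have $\sigma|x|\le|x|^2$. By Lemma~\ref{lem:b}, approximate profiles therefore satisfy
\begin{equation}\label{eq:onesided}
\kappa\le P-\lambda-\tfrac12|v|^2 .
\end{equation}
They are the fixed points of the map
\[
\mathcal T\vartheta(s)=\vartheta_0-\int_0^s(p-\lambda-\sigma\,x\cdot n)\,ds',
\]
where the right side is rescaled to $[0,1]$.

\begin{lem}\label{lem:cont}
The set $\mathcal U$ is open in $C^{1/4}([0,1])$, and $\mathcal T$ is continuous and locally compact on it. This holds jointly in the parameters on each part of the path.
\end{lem}

\begin{proof}
Nearby domains $\Omega\cap B_L$ are related by bi-Lipschitz maps close to the identity. Hence $\Psi$ varies continuously in $H^1$, and $K$ and $\Psi(z_*)$ are continuous. So is $\lambda$. The map $f$ varies continuously, with locally uniform H\"older bounds on $\log(f'/w)$. By \eqref{eq:structure}, the even extension of $\tc=\chi\circ f$ satisfies
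\begin{equation}\label{eq:tc}
-\Delta\tc=2|f'|^2 .
\end{equation}
So $\tc$ varies continuously in $C^1$ away from the corners. By \eqref{eq:elem},
\begin{equation}\label{eq:vbound}
|\nabla\tc|\le C(1+|w|),\qquad|v\circ f|=\frac{|\nabla\tc|}{|f'|}\le C\Big(1+\frac1{|w|}\Big).
\end{equation}
Thus $|p|\le C(1+|s-\ell|^{-1/4})$ on the free arc, and $p$ varies continuously in $L^2$. It follows that $\mathcal T$ is continuous into $H^1(0,1)$, which embeds compactly in $C^{1/4}$.
\end{proof}

\section{A priori energy and momentum estimates}\label{sec:energy}

In this section $\gamma$ is an approximate profile. For a vector field $Y$ we write
\[
\Lambda(Y)=\int_0^\ell\lambda\,Y\cdot n\,ds .
\]
These terms will be estimated in Section~\ref{sec:compact}. The integrations by parts below are justified at the corners by \eqref{eq:vbound}.

\begin{prop}[Energy balance]\label{prop:energy}
We have
\begin{equation}\label{eq:balance}
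\E\le a(\cos\beta-\cos\beta_0)-\Lambda(x).
\end{equation}
If $|\Lambda(x)|\le1$, then $\E+|a|\le C_0$. The constant $C_0\geq1$ depends only on $\theta$, $\Theta_*$ and a lower bound for $1-|\cos\beta|$.
\end{prop}

\begin{proof}
Since $\kappa n=-\tau'$ and $\gamma(0)\cdot\tau(0)=-a\cos\beta$, the identity \eqref{eq:length} gives
\begin{equation}\label{eq:surface}
\int_0^\ell\kappa\,x\cdot n\,ds=\ell-R\cos\phi(\ell)-a\cos\beta=X+R(1-\cos\phi(\ell))-a(\cos\beta-\cos\beta_0).
\end{equation}
The field
\begin{equation}\label{eq:J}
J=(x\cdot u)u-\tfrac12|u|^2x-\tfrac12\Psi u
\end{equation}
satisfies $\dv J=-\frac12|u|^2$. On $\p\Omega$ we have $J\cdot n=p\,x\cdot n$, which vanishes outside the free arc. On $\p B_L$ we have $J\cdot n=\frac L2|u|^2$. Hence
\begin{equation}\label{eq:fluid}
\int_0^\ell p\,x\cdot n\,ds\le-K .
\end{equation}
Multiplying \eqref{eq:reg} by $x\cdot n$ now gives \eqref{eq:balance}.

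To bound $a$ we use polar coordinates $(r,\varphi)$. Fix a smooth function $k(\varphi)$ with $|k|\le1$, $k(\theta)=1$, and $k=-1$ at $0$ and on $[\Theta_*,\pi]$. Fix a smooth function $0\le\rho(r)\le1$ that vanishes for $r\le1$ and equals $1$ for $r\ge2$. Put
\[
V=\rho(r)k(\varphi)\,ie^{i\varphi},\qquad F=\frac{k'(\varphi)}{r^2}\int_0^r\rho ,
\]
so that $\dv V=\dv(Fx)$. We integrate this identity against $1_\Omega-1_{\Omega_0}$. For either sign of $a$, the result is
\[
\int_0^\ell V\cdot n\,ds-\int_0^R\rho-\int_0^{|a|}\rho=\int_0^\ell F\,x\cdot n\,ds .
\]
Cutting $F$ off between the radii $2R$ and $3R$ produces a function $\widetilde F$ with $\|\nabla\widetilde F\|_{L^2}\le C$. The right side equals $\int u\cdot\nabla\widetilde F$. Since $|V|\le1$, we obtain $\ell-R\ge|a|-4-C\sqrt K$.

By \eqref{eq:balance} and \eqref{eq:length}, $K+\ell-R\le a\cos\beta+1$. Therefore $K+(1-|\cos\beta|)|a|\le5+C\sqrt K$. This bounds $|a|$, and then \eqref{eq:balance} bounds $\E$.
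\end{proof}

We fix $M=2C_0$.

\begin{prop}[Momentum balance]\label{prop:momentum}
There are fields $Y_1\in C_c^\infty(S)$ and $Y_2\in C_c^\infty(\R^2)$, independent of $R$, $\epsilon$ and the approximate profile, such that
\begin{align}
|\Psi(z_*)|&\le C_1+2|\Lambda(Y_1)|,\label{eq:mom1}\\
\cos\vartheta_0-\cos\theta&\le C_2\big(a_++\sqrt\E\big)+|\Lambda(Y_2)|.\label{eq:mom2}
\end{align}
Here $C_1=C_1(M)$ and $C_2=C_2(M,M_1)$.
\end{prop}

\begin{proof}
We have $\nabla p=\frac12u-(v\cdot\nabla)u$ and $\dv v=-2$, with $v\cdot n=0$ on $\p\Omega$. For $Y\in C_c^\infty(B_{R/4})$ it follows that
\[
\int_{\p\Omega}p\,Y\cdot n=\int_\Omega\Big(p\dv Y+u\cdot(v\cdot\nabla)Y-\tfrac32u\cdot Y\Big)=\int_\Omega p\dv Y+O_{Y,M}(\sqrt K).
\]
On the other hand, \eqref{eq:reg} gives
\[
\int_\gamma p\,Y\cdot n=Y(\gamma(0))\cdot(\tau(0)-e)+\int_\gamma\p_sY\cdot(\tau-e)\,ds+\Lambda(Y).
\]
The middle term is $O_{Y,M}(\sqrt X)$ by \eqref{eq:radial}.

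Let $\rho$ be a smooth radial function of unit mass supported in $B_1$, and put
\[
Y_1(x)=(z^*-z_*)\int_0^1\rho\big(x-z_*-t(z^*-z_*)\big)\,dt .
\]
This field is supported in the convex set $S$, and $\dv Y_1=\rho(\cdot-z_*)-\rho(\cdot-z^*)$. By the mean value property, $\int_\Omega p\dv Y_1=-\frac12\Psi(z_*)+O_M(1)$. This proves \eqref{eq:mom1}.

Next let $Y_2=(\p_2,-\p_1)(x_2\rho_0)$, where $\rho_0\in C_c^\infty$ equals $1$ on $B_M$. This field is divergence free, tangent to the real axis, and equal to $(1,0)$ on $B_M$. The walls contribute to $\int_{\p\Omega}p\,Y_2\cdot n$ only if $\Theta<\pi$. In that case their contribution is $-\sin\Theta\int_0^ap(re^{i\Theta})\,dr\ge-Ca$, because $p\le P$. This proves \eqref{eq:mom2}.
\end{proof}

We fix $M_1=2C_1+4$. This also fixes $P_0$.

\section{Uniform curvature and velocity bounds}\label{sec:curv}

We first show that the damping keeps the curve nearly straight near its pinned end.

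\begin{lem}\label{lem:edge}
There is $\sigma_0=\sigma_0(M,P_0,\phi_*)$ such that, for all large $R$, every approximate profile satisfies $|\phi|\le\phi_*/2$ wherever $|\gamma|\ge3R/4$.
\end{lem}

\begin{proof}
Let $\alpha=\vartheta-\arg\gamma$. Then $\frac d{ds}|\gamma|=\cos\alpha$ and $|x\cdot n|=|\gamma||\sin\alpha|$. By \eqref{eq:radial} there is a good radius $|\gamma(s_1)|\in[0.6R,0.7R]$ with $1-\cos\alpha(s_1)\le C/R$. The curve $\log\gamma(s)$, $s\ge s_1$, is simple and has tangent angle $\alpha$. It stays to the right of its initial point and ends in a horizontal ray. Hopf's theorem on turning tangents gives $|\alpha(s_1)|\le\pi/2$, so $\alpha(s_1)=O(R^{-1/2})$. Also $\alpha(\ell)=O(R^{-1/2})$, since $\E<M$.

On $[s_1,\ell]$ we have $\alpha'\ge-CR^2$ by \eqref{eq:onesided}, and $\int\sin^2\alpha\,ds\le4M/(\sigma_0R^2)$. Hence the total decrease of $\int_0^{\alpha(s)}\sin^2t\,dt$ on $[s_1,\ell]$ is at most $C/\sigma_0$. This function is small at both ends, so $\alpha$ is uniformly small when $\sigma_0$ and $R$ are large. Finally, $\arg\gamma-\theta=O(R^{-1/2})$ there by \eqref{eq:radial}.
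\end{proof}

The main estimate uses a simple way of selecting a scale.

\begin{lem}\label{lem:select}
Let $\nu$ be a finite measure on $\R$ without atoms, and let $I_0$ be an interval with $\nu(I_0)\ge\eta>0$. There is an interval $I$ with $|I|\le|I_0|$, whose center is within $2|I_0|$ of that of $I_0$, such that $\nu(I)\ge\eta$ and $\nu(2I)\le4\eta$.
\end{lem}

\begin{proof}
If $\nu(2I_0)>4\eta$, replace $I_0$ by a quarter of $2I_0$ with mass greater than $\eta$, and repeat. The length halves at each step. The process stops because $\nu$ has no atoms.
\end{proof}

\begin{prop}\label{prop:curv}
Let $T\le2R$, and take $N$ from Lemma~\ref{lem:local}. There are $C,\delta>0$, depending on $T$ and $a_0$ but not on $R$ or $\epsilon$, such that every approximate profile satisfies
\[
\|\log(f'/w)\|_{C^\delta(\overline{D_N})}\le C,\qquad|\tc|\le C,\qquad|v\circ f|\le C(1+|w|^{-1})\quad\text{on }D_N .
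\]
The points $\xi_j\in[-N,N]$ are at least $1/C$ apart. In particular, $|\kappa|\le C(1+|s-\ell|^{-1/4})$ wherever $|\gamma|\le T$.
\end{prop}

\begin{proof}
We start on $D_{N+1}$ and its reflection, and shrink the radius slightly a finite number of times without further comment. There we know that $|f|\le T'$, that $\kappa\le\kappa_0:=P_0(1+T'^2)$, and that $\|\nabla\tc\|_{L^2}\le C$ by conformal invariance. Fix $\delta_0\in(0,\frac12]$ such that $\mu_j\ge-1+\delta_0$ along the path.

For a measure $\nu\geq0$ and an interval $I$ of length $2r$, write
\[
Q_\nu(\zeta)=\frac1\pi\int_{2I}\log\frac{4r}{|\zeta-\xi|}\,d\nu(\xi).
\]
As in \cite{BM}, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\frac1r\int_Ie^{kQ_\nu}\,d\xi\le C_{\delta'}\qquad\text{if }k\,\nu(2I)\le\pi(1-\delta'),\quad k,\delta'>0 .
\end{equation}

\textit{Step 1:} \textbf{Upper bound for $|f'|$.}
Let $I$ have center $\xi_0$ and length $2r$, and put $A=\int_{\xi_0+B_{2r}}|f'|^2$. Testing \eqref{eq:tc} with a logarithmic cutoff gives $A\le C|\log r|^{-1/2}$ for small $r$.

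Fix $\eta$ with $4\eta<\min(a_0,1)$ and $4\eta\kappa_0\le\pi\delta_0/2$, and suppose that $m(2I)\le4\eta$. Then $2I$ contains at most one corner. Let $\nu^+$ be the positive part of the measure in parentheses in \eqref{eq:liouville}, so that $\nu^+(2I)\le\pi(1-\delta_0/2)$. On $\xi_0+B_{2r}$, the function $H=\log|f'|-Q_{\nu^+}$ is subharmonic and $H\le\log|f'|$. The mean value inequality for $e^{2H}$ gives
\begin{equation}\label{eq:step1}
|f'|\le Cr^{-1}\sqrt A\,e^{Q_{\nu^+}}\quad\text{on }\xi_0+B_r .
\end{equation}
By \eqref{eq:jensen}, $m(I)\le C\sqrt A$, which is less than $\eta$ for small $r$.

Lemma~\ref{lem:select} now shows that $m(I_0)<\eta$ for all intervals $I_0$ shorter than a fixed constant. In particular, the corners are uniformly separated. Using \eqref{eq:step1} and \eqref{eq:jensen} on intervals of a fixed small length, we bound $|f'|$ in $L^{1+\delta_0/2}(d\xi)$. The logarithmic potential of $m$ is therefore bounded, and \eqref{eq:step1} becomes
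\begin{equation}\label{eq:upper}
|f'(\zeta)|\le C\prod_{\mu_j<0,\ |\xi_j|\le N+1}|\zeta-\xi_j|^{\mu_j}.
\end{equation}
Away from the real axis this also holds, by Cauchy's estimate. Thus $|f'|^2$ is bounded in $L^{1+\delta_0/2}(dA)$. Since $\tc(i)$ is bounded, \eqref{eq:tc} shows that $\tc$ is bounded, and hence so is $b$.

\textit{Step 2:} \textbf{The total turning.}
Let $\nu$ be the restriction of
\[
\tfrac12|v|^2m=\frac{(\p_\xi\tc)^2}{2|f'|}\,d\xi
\]
to the preimage of the free arc. By \eqref{eq:reg} and Step 1, $\kappa m+\nu$ is a bounded multiple of $m$, so its logarithmic potential is bounded. By \eqref{eq:liouville}, $\log|f'/w|$ therefore differs by a bounded function from a subharmonic function with Laplacian $2\nu$. The latter is bounded above, by \eqref{eq:upper} and the mean value inequality. It is bounded below at $i$, since $z_*$ is at distance at least $2$ from $\p\Omega$. The Riesz decomposition and Harnack's inequality give, on a smaller disc,
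\begin{equation}\label{eq:riesz}
\|\nu\|\le C,\qquad\log|f'/w|=U+O(1),\qquad U(\zeta)=\frac1\pi\int\log|\zeta-\xi|\,d\nu(\xi).
\end{equation}

\textit{Step 3:} \textbf{The turning does not concentrate.}
Fix a small $\eta'>0$, depending only on $\delta_0$. Let $I$ have center $\xi_0$ and length $2r$, with $\nu(I)\ge\eta'$ and $\nu(2I)\le4\eta'$. We claim that $r\ge1/C$.

Fix $r_1$ so small that $\xi_0+B_{8r_1}$ contains at most one corner, and assume $r\ll r_1$. Put
\[
q(y)=\frac{|f'(\xi_0+iy)|}y,\qquad\omega_y(\zeta)=\Big|\frac{w(\zeta)}{w(\xi_0+iy)}\Big| .
\]
For $y\le r_1$, the weight $\omega_y$ is comparable on $\xi_0+B_{2y}$ either to $1$, or to $(|\zeta-\xi_j|/y)^{\mu_j}$ with $|\xi_j-\xi_0|\le4y$. Since $f$ is univalent, Koebe's inequality $|(\im\zeta)f''/f'-i|\le2$ holds \cite[Chapter 1]{Po}. It implies that
\begin{equation}\label{eq:koebe}
q\text{ is nonincreasing.}
\end{equation}
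Together with the distortion theorem and \eqref{eq:upper}, this gives $1/C\le q(y)\le Cy^{-2+\delta_0}$ for $y\le r_1$. Comparing the kernels in \eqref{eq:riesz} at $\zeta$ and at $\xi_0+iy$, we find
\begin{align}
|f'|&\le Cy\,q(y)\,\omega_y&&\text{on }\xi_0+B_{2y},\label{eq:up}\\
|f'|&\ge C^{-1}r\,q(r)\,\omega_r\,e^{-Q_\nu}&&\text{on }I.\label{eq:low}
\end{align}
For small $\eta'$, H\"older's inequality and \eqref{eq:jensen} turn \eqref{eq:low} into
\begin{equation}\label{eq:recip}
\int_I\frac{(1+\omega_r)^2}{|f'|}\,d\xi\le\frac C{q(r)} .
\end{equation}

On $\xi_0+B_{r_1}$, the function $\tc$ is the Newtonian potential of $2|f'|^21_{\xi_0+B_{2r_1}}$ plus a harmonic function with bounded $C^2$ norm. Split the potential into the disc of radius $2r$ and dyadic annuli. By \eqref{eq:up} and \eqref{eq:elem},
\[
|\nabla\tc|\le C(1+\omega_r)\Big(1+\sum_{y=2^kr\le r_1}y^3q(y)^2\Big)\quad\text{on }I .
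\]
The bounds on $q$ give $y^3q(y)^2\le Cq(r)^{(1-\delta_0)/2}y^{\delta_0/2}$ for $y\geq r$. Hence, by \eqref{eq:recip},
\[
\eta'\le\nu(I)\le C\big(q(r)^{-1}+q(r)^{-\delta_0}\big).
\]
So $q(r)\le C$. By \eqref{eq:koebe}, $q(y)\le C$ for \emph{all} $y\ge r$.

Let $g=\p_\xi\tc(\xi_0+ir)$. We repeat the splitting with this improved bound. For $r\le y\le r_1$ and real $\xi$ with $|\xi-\xi_0|\le y$, we obtain
\begin{equation}\label{eq:g}
|\p_\xi\tc(\xi)-g|\le Cy\big(1+\omega_y(\xi)\big).
\end{equation}
Indeed, the harmonic part contributes $O(y)$ to the difference, and an annulus of radius $y'\ge2y$ contributes $O(yy'^2)$. The disc of radius $2y$ contributes $O(y^3(1+\omega_y(\xi)))$ at $\xi$. At $\xi_0+ir$ it contributes $O(y^3)$, as one sees by splitting it dyadically.

Taking $y=r$ in \eqref{eq:g} and using \eqref{eq:recip}, we get $\eta'\le C(g^2+r^2)$. So $|g|\ge1/C$, unless $r\ge1/C$ already. The preimage of the free arc is an interval that meets $I$ and has at most one endpoint in $\xi_0+B_{8r_1}$. For $2r\le y\le r_1$, it therefore contains one of the two intervals $\{y/2<|\xi-\xi_0|<y\}$. On at least half of that interval $\omega_y\le C$. There $|f'|\le Cy$ by \eqref{eq:up}, and $|\p_\xi\tc|\ge|g|/2$ by \eqref{eq:g} if $y$ is less than a fixed constant. Each such dyadic scale thus contributes at least $1/C$ to $\|\nu\|$. By \eqref{eq:riesz}, $|\log r|\le C$, which proves the claim.

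\textit{Step 4:} \textbf{Conclusion.}
By Lemma~\ref{lem:select}, all intervals of a fixed small length have $\nu$-mass less than $\eta'$. By \eqref{eq:jensen}, $e^{-U}$ is bounded in $L^k(d\xi)$, where $k$ is large if $\eta'$ is small. Since $|f'|\le C|w|$, the bound \eqref{eq:elem} gives $|\nabla\tc|\le C(1+|w|)$. The density of $\nu$ is then at most $C(|w|+|w|^{-1})e^{-U}$, which is bounded in $L^{1+\delta_0/4}$.

Hence $U$ is bounded, $|f'|$ is comparable to $|w|$, and \eqref{eq:vbound} holds with uniform constants. Finally, $\p_\xi\arg(f'/w)=\kappa|f'|$ is bounded in $L^{1+\delta_0/4}$, and Privalov's theorem gives the H\"older bound.
\end{proof}

The last result of this section is needed only for Theorem~\ref{thm:classical}. Its mechanism is that of \cite[Section 4]{CCGGP}: the harmonic extension of the squared slope is controlled by the velocity, and conversely. We need a local version.

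\begin{prop}\label{prop:flat}
There is $\eta_0>0$, independent of $a_0$, $R$ and $\epsilon$, such that no approximate profile with $\E+|\beta-\beta_0|\le\eta_0$ has $\max|\phi|=\phi_*$.
\end{prop}

\begin{proof}
Suppose not. Take a sequence with $\E+|\beta-\beta_0|\to0$ and $|\phi(s_0)|=\max|\phi|=\phi_*$, and write $c=|\gamma(s_0)|$. By Lemma~\ref{lem:edge}, $c\le3R/4$. By \eqref{eq:onesided}, $\phi'\ge-C\langle c\rangle^2$ near $s_0$. Since $\phi(0)\to0$, it follows that
\begin{equation}\label{eq:persist}
|\phi|\ge\phi_*/2\ \text{ on an interval of length }C^{-1}\langle c\rangle^{-2}\text{ with endpoint }s_0 .
\end{equation}
As $X\to0$, we must have $c\to\infty$.

Rotate the plane so that $\gamma(s_0)=c$, write $z=x_1+ix_2$, and now measure $\phi$ from the $x_1$-axis. By \eqref{eq:radial}, this changes $\phi$ by $o(1)$. For $|x_1-c|\le3$, the curve is a graph $x_2=h(x_1)$ with $h(c)=0$ and $|\phi|\le1/5$. The liquid lies below it, and $\lambda=0$ on it. The integrals of $1-\cos\phi$ and $\sigma|x\cdot n|$ over this arc are $o(1)$.

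\textit{Step 1:} \textbf{Integrating the equation.}
Let $F=\Psi+i\psi$ be holomorphic, and let $G'=(F')^2$. The kinematic condition says that $(F'-\bar z)\,dz$ is real on $\gamma$. Hence $d\psi=\im(\bar z\,dz)$ and $|v|^2d\bar z=(F'-\bar z)^2dz$. Substituting in $2p=|z|^2-\Psi-|v|^2$ gives
\[
p\,d\bar z=d\big(\bar z\Psi-\tfrac12G\big)-\tfrac32\Psi\,d\bar z .
\]
Since $d\bar\tau=i\kappa\,d\bar z$, a suitable choice of the constant in $G$ yields
\begin{equation}\label{eq:first}
\bar\tau=i\big(c\Psi-\tfrac12G\big)+E,\qquad E=i(\bar z-c)\Psi-i\int_{s_0}^s\big(\tfrac32\Psi+\sigma\,x\cdot n\big)d\bar z .
\end{equation}

The trace inequality gives $\|F-F(c-i)\|_{L^2}=o(1)$ on the arc. Integrating $|u|\le C/\operatorname{dist}(\cdot,\p\Omega)$ from the central ray gives $|\Psi(c-i)|\le C\log c$. By \eqref{eq:onesided}, $\int|v|^2ds\le Cc^2$, so $\|\p_s\Psi\|_{L^2}\le Cc$. By interpolation, $|\Psi|\le C\sqrt c$ on the arc.

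Next, $d\psi=(x_1h'-h)\,dx_1$ shows that $\psi-ch$ has bounded oscillation. So $h$ is within $C/c$ of a constant in $L^2$. Since $h$ is Lipschitz and $h(c)=0$, we get $|h|\le Cc^{-2/3}$. Therefore
\[
\re E=h\Psi-\int_{s_0}^s\big(\tfrac32\Psi+\sigma\,x\cdot n\big)dh=o(1),\qquad|\im E|\le o(1)+C\sqrt c\,|z-c| .
\]

\textit{Step 2:} \textbf{Two harmonic functions.}
Choose a box $\mathcal Q=\{x_-<x_1<x_+,\ -y_0<x_2<h(x_1)\}$ with $c-x_-$, $x_+-c$ and $y_0$ in $[1,2]$. We can arrange that $\int|u|^2=o(1)$ on its three straight sides and that $\phi(x_+)=o(1)$. Define real harmonic functions by
\[
\G_0+i\mathcal H=1-i\big(c\Psi-\tfrac12G\big).
\]
They satisfy $|\nabla\G_0|=\frac12|u|^2$ and $|\nabla\mathcal H|\ge c|u|-\frac12|u|^2$. By \eqref{eq:first} there is a positive $\eta=o(1)$ such that
\[
|\G_0-(1-\cos\phi)|\le\eta,\qquad|\mathcal H-\sin\phi|\le\eta+\eta c|z-c|
\]
on the top of $\mathcal Q$, while $|\G_0|\le\eta$ and $|\mathcal H|\le\eta c$ on the other sides.

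Put $\G=\G_0+2\eta$. Then $\eta\le\G\le1$ in $\mathcal Q$, and $\G\ge1-\cos\phi$ on the top. The function $\sqrt\G$ is superharmonic. The function $\re(i(z-c))^{3/4}$ is harmonic and comparable to $|z-c|^{3/4}$ in $\mathcal Q$. By the maximum principle,
\[
|\mathcal H|\le C\sqrt\G+C\eta c|z-c|^{3/4}\quad\text{in }\mathcal Q .
\]

\textit{Step 3:} \textbf{Approaching the surface.}
Let $g(y)=\G(c-iy)$ for $0<y\le\frac12$. Harnack's inequality and the interior gradient estimate give, at $c-iy$,
\[
|u|^2\le\frac Cy,\qquad c|u|-\tfrac12|u|^2\le\frac{C\sqrt g}y+C\eta cy^{-1/4}.
\]
Put $y_1=C'c^{-2}$ with $C'$ large. For $y\ge y_1$, the first inequality gives $|u|\le c$, and the second then gives
\[
|g'|\le\tfrac12|u|^2\le\frac{Cg}{c^2y^2}+C\eta^2y^{-1/2}.
\]
Integrating $|\nabla\G|=\frac12|u|^2$ up from the bottom of $\mathcal Q$ shows that $g(\frac12)=o(1)$. By Gr\"onwall's inequality, $g(y_1)=o(1)$. However, $\mathcal Q$ is uniformly Lipschitz, so the arc in \eqref{eq:persist} has harmonic measure at least $1/C$ seen from $c-iy_1$. Hence $g(y_1)\ge1/C$, a contradiction.
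\end{proof}

\section{Compactness of the solution set}\label{sec:compact}

Consider a sequence of approximate profiles with convergent parameters, and with either $R_j=R$ fixed or $R_j\to\infty$. We apply Proposition~\ref{prop:curv} with $T=2R$ in the first case, and with every $T$ in the second. Along a subsequence, the free arcs converge in $C^1$ (locally if $R_j\to\infty$) to a curve $\gamma$. The maps $f_j$ converge to a univalent map $f$, uniformly on each $\overline{D_N}$ considered, and the bounds of the proposition hold in the limit. We may also assume that $\lambda_j\rightharpoonup\lambda$ weakly-$*$ in $L^\infty_{\rm loc}$. Let $\Z$ be the contact set of $\gamma$.

\begin{lem}\label{lem:contact}
\begin{enumerate}
\item[(a)] The set $\Z$ is closed in $[0,\infty)$. For fixed $R$, no contact occurs in $|x|\ge7R/8$. Each contact is either a tangency in $S$ of exactly two arcs with opposite normals, or a tangency of one arc to the dry wall with $\tau=e^{i\Theta}$.
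\item[(b)] If $\epsilon_j\to0$, then $0\le\lambda\le2P$, $\lambda=0$ outside $\Z$, and $\lambda(s)=\lambda(s')$ at almost every double point.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The claim for $|x|\ge7R/8$ follows from Lemma~\ref{lem:edge} and \eqref{eq:radial}. Elsewhere we use that $f'/w$ is continuous and nonzero up to $\R$. Thus $f$ maps a small half-disc about a real point onto a region asymptotic to a half-plane, or to a sector if the point is a corner. For distinct real points these regions are disjoint, because $f$ is univalent. They all lie in $S$.

Hence at most two arcs pass through a point of $S$, and their normals are opposite. If $\gamma(s)\in\p S$ with $s>0$, its half-plane fills the tangent cone of $S$. So $\gamma(s)$ is not the image of any other real point. It therefore lies on the dry wall, and $n=ie^{i\Theta}$ there.

Finally, the curvature bound and $\beta<\pi$ give $\delta_1>0$, locally uniform in $s$ and uniform in $j$, such that
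\begin{equation}\label{eq:chord}
|\Gamma_j(s)-\Gamma_j(s')|\ge\delta_1|s-s'|\qquad\text{for }|s-s'|\le\delta_1 .
\end{equation}
It follows that a limit of contacts is a contact. We have just seen that none occurs at $\gamma(0)$, so $\Z$ is closed.

(b) By \eqref{eq:chord}, for small $\epsilon$ we may replace $d(s)$ in \eqref{eq:lambda} by the distance from $\Gamma(s)$ to $\{\Gamma(s'):|s'-s|\ge\delta_1\}$, without changing $\lambda$. So $\lambda_j$ vanishes on compact sets disjoint from $\Z$, for large $j$.

Let $\eta>0$. In a small neighborhood of a double point, $\Gamma_j$ consists of two graphs over the limiting tangent, with slopes at most $\eta$. If $h_j$ is their vertical gap, the distance from a point of either graph to the other lies between $h_j/\sqrt{1+\eta^2}$ and $h_j$. The values of $\lambda_j$ at two points with the same abscissa thus differ by at most $C\eta^2+o(1)$. The weak limits differ by at most $C\eta^2$ almost everywhere in this neighborhood. Covering the double points by such neighborhoods and letting $\eta\to0$ proves the claim.
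\end{proof}

\begin{prop}\label{prop:compact}
There is $a_0>0$ with the following property. For each large $R$ and all sufficiently small $\epsilon$, the approximate profiles on each part of the path form a compact set. At the common point of the two parts, the two sets coincide. Moreover, for fixed $R$, $\Lambda(x)\to0$ uniformly as $\epsilon\to0$.
\end{prop}

\begin{proof}
\textit{Step 1:} \textbf{The constants improve.}
Fix $R$ and let $\epsilon_j\to0$. By Lemma~\ref{lem:contact}, the double points cancel in the limit of $\Lambda(Y)$. Only contacts with the dry wall remain. On these $x\cdot n=0$ and $Y_1=0$, and their total length is at most $X/(1-\cos(\Theta-\theta))$. Hence, uniformly over approximate profiles as $\epsilon\to0$,
\[
\Lambda(x)=o(1),\qquad\Lambda(Y_1)=o(1),\qquad|\Lambda(Y_2)|\le C_3X+o(1).
\]
The constant $C_3$ does not depend on $a_0$ or $R$. Propositions~\ref{prop:energy} and~\ref{prop:momentum} give $\E+|a|\le M/2$ and $|\Psi(z_*)|\le M_1/2$ for small $\epsilon$. Lemma~\ref{lem:edge} gives $|\phi(\ell)|\le\phi_*/2$.

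For parameters on the first part of the path, $\beta<\beta_0$, so \eqref{eq:balance} gives $\E\le2a_++o(1)$. Then \eqref{eq:mom2} gives
\[
\cos\vartheta_0-\cos\theta\le C_4\sqrt{a_+}+o(1),
\]
with $C_4$ independent of $a_0$ and $R$. Fix $a_0$ so that $C_4\sqrt{3a_0}\le\cos\vartheta_0-\cos\theta$ on this part. Then $a\ge2a_0$ for small $\epsilon$. At the common point $\Theta=\pi$, and the argument does not use the constraint $a>a_0$. So the two solution sets coincide there.

\textit{Step 2:} \textbf{No contact for fixed $\epsilon$.}
Now fix a small $\epsilon$, with $\sqrt\epsilon<\delta_1$. By Proposition~\ref{prop:curv}, a sequence of approximate profiles is bounded in $H^1(0,1)$, so a subsequence converges in $C^{1/4}$. By Step 1 and Lemma~\ref{lem:cont}, the limit is an approximate profile provided that $\Z=\emptyset$.

Suppose that there is a contact. Near it $d_j\le\epsilon/4$ for large $j$, so \eqref{eq:onesided} gives $\kappa_j\le-P/2$ on each free arc involved. In the limit these arcs bend strictly towards the dry region. The gap between the two arcs, or between the arc and the wall, is then a strictly concave function. It is also nonnegative and vanishes at an interior point, which is impossible.
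\end{proof}

\section{Solving the regularized equation}\label{sec:degree}

We use the Leray--Schauder fixed point index \cite[\S12]{GD}. It is defined for a continuous, locally compact map on an open subset of a Banach space, whenever the fixed point set is compact. It is unchanged by restriction to a neighborhood of that set. It is constant along a homotopy on an open subset of the product with an interval, if the total fixed point set is compact. A nonzero index implies that a fixed point exists.

\begin{prop}\label{prop:exist}
For each large $R$ and all sufficiently small $\epsilon$, there is an approximate profile for every triple on the path. If $|\beta-\beta_0|$ is small enough in terms of $\theta$ and $\Theta_*$, there is one with $\max|\phi|<\phi_*$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cont} and Proposition~\ref{prop:compact}, the index of $\mathcal T$ on $\mathcal U$ is constant along the path. We compute it at $\Theta=\pi$, $\beta=\theta$. There \eqref{eq:balance} reads $\E\le-\Lambda(x)$, so all approximate profiles tend to the straight ray as $\epsilon\to0$. The ray has no contacts, hence $\lambda=0$ for small $\epsilon$, and then $\E=0$. Thus $\vartheta\equiv\theta$ is the only fixed point.

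In a neighborhood of this point $\lambda=0$. Consider there the homotopy $\theta+t(\mathcal T-\theta)$, $0\le t\le1$. Its fixed points satisfy $\kappa=t(p-\sigma\,x\cdot n)$, and \eqref{eq:surface} and \eqref{eq:fluid} give $X=0$. So the index equals that of a constant map, which is $1$.

For the second claim, note that $\vartheta_0>0$ when $|\beta-\beta_0|$ is small. Then $|\beta-\beta_0|=|\vartheta_0-\theta|$ does not increase along the path. The constants $M,M_1,P_0,\sigma_0$, and hence $\eta_0$, can be chosen in terms of $\theta$ and $\Theta_*$ only. By \eqref{eq:balance}, $\E\le M|\beta-\beta_0|+o(1)$ as $\epsilon\to0$. Proposition~\ref{prop:flat} shows that no fixed point has $\max|\phi|=\phi_*$. The fixed points in $\mathcal U\cap\{\max|\phi|<\phi_*\}$ therefore form a compact set, and the same argument gives index $1$ there.
\end{proof}

\section{Proof of the main theorems and corollaries}\label{sec:limit}

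\subsection{Proof of the main theorems}
Take $R_j\to\infty$, and take $\epsilon_j\to0$ so small that Proposition~\ref{prop:exist} applies. Pass to a limit as in Section~\ref{sec:compact}, and put $\Omega=f(\HH)$.

\textit{Step 1:} \textbf{The limit is a profile.}
The pinned point and the damping leave every bounded set. By Proposition~\ref{prop:curv}, $\gamma\in C^{1,1}_{\rm loc}([0,\infty))$. Lemma~\ref{lem:local} and the convergence of $f_j$ up to $\R$ give Definition~\ref{def:profile}(a). If $\Theta<\pi$, then $a\ge a_0$.

By \eqref{eq:tc}, a subsequence of $\tc_j$ converges in $C^1$ away from the corners, where $f_j'$ also converges locally uniformly. This defines a harmonic $\Psi$ with locally bounded gradient that satisfies \eqref{eq:kin}. It also gives $p_j\to p$ locally uniformly for $s>0$. Hence $\kappa=p-\lambda$, and Lemma~\ref{lem:contact} gives Definition~\ref{def:profile}(c) and the description of the contacts.

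By Fatou's lemma, $K+X\le M$. At a double point the two values of $1-\cos\phi$ add up to $2$. At a wall contact, $1-\cos\phi=1-\cos(\Theta-\theta)$. Thus $|\Z|\le CX$. Outside $\Z$ we have $\kappa=p$. If an arc there is $C^{k,1/2}$ with $k\geq1$, Schauder estimates for \eqref{eq:structure} give $p\in C^{k-1,1/2}$, so the arc is $C^{k+1,1/2}$. Hence $\gamma$ is smooth on $(0,\infty)\setminus\Z$.

\textit{Step 2:} \textbf{Behavior at infinity.}
The bounds \eqref{eq:radial} persist in the limit, and so does the bound on the measure of the radii that are not good. Let $A(r)=|\Omega\cap B_r|-\theta r^2/2$, so that $A=o(r^2)$. Integrating $\dv v=-2$ over $\Omega\cap B_r$ gives
\[
rA'-2A=\int_{\Omega\cap\p B_r}u\cdot\frac x{|x|}=:j(r),\qquad\int_0^\infty j^2\,\frac{dr}r\le2\pi K .
\]
Thus $A(r)=-r^2\int_r^\infty j(t)t^{-3}dt$ is bounded, and $A'\in L^2(1,\infty)$. At a good radius $r=|\gamma(s)|$ we have $A'(r)=r(\arg\gamma(s)-\theta)$. So, as $r\to\infty$, each interval $[r,r+4M]$ contains a good radius at which $\im(\bar e\gamma)=o(1)$. Since $X<\infty$, the oscillation of $\im(\bar e\gamma)$ on arcs of bounded length also tends to zero. Therefore $\im(\bar e\gamma(s))\to0$.

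\textit{Step 3:} \textbf{The energy identity.}
Since $K+X<\infty$ and $\int^\infty dr/(r\log r)=\infty$, there are good radii $r=|\gamma(s)|\to\infty$ along which
\[
r\log r\Big(\int_{\Omega\cap\p B_r}|u|^2+1-\cos\phi(s)\Big)\to0 .
\]
On these arcs $|\Psi|\le C\sqrt{\log r}$ by Lemma~\ref{lem:b}. The flux of the field \eqref{eq:J} through them thus tends to zero, and $\int_0^sp\,x\cdot n\to-K$. Both parameters of a double point in $B_r$ lie in $[0,s]$, so $\int_0^s\lambda\,x\cdot n=0$. By Step 2, $\gamma\cdot\tau=\gamma\cdot e+o(1)$ at these values of $s$. Hence
\[
\int_0^s\kappa\,x\cdot n=s-\gamma(s)\cdot\tau(s)-a\cos\beta\longrightarrow X-a(\cos\beta-\cos\beta_0).
\]
This proves \eqref{eq:energy}, and with it Theorem~\ref{thm:main}.

\textit{Step 4:} \textbf{Classical profiles.}
If $|\beta-\beta_0|$ is small, we use the approximate profiles with $\max|\phi|<\phi_*$. The limit satisfies $|\phi|\le\phi_*\le1/10$, so it has no double points. It does not touch the dry wall, since that would require $\tau=e^{i\Theta}$, whereas $\phi_*<\Theta-\theta$. This proves Theorem~\ref{thm:classical}. \qed

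\subsection{Proof of the corollaries}
The curve $\gamma$ is at finite Hausdorff distance from $\R_+e$, and $\|\nabla\Phi(t)\|_{L^2}^2=\frac89Kt^{2/3}$. This gives the stated convergence to the initial data.

For Corollary~\ref{cor:wall}, take $\Theta=\pi$, so that $\beta_0=\theta$. If $\beta\ne\theta$, then $\phi(0)\ne0$ and hence $X>0$. By \eqref{eq:energy}, $a$ is nonzero and has the sign of $\theta-\beta$.

For Corollary~\ref{cor:tip}, take $\Theta=\pi/2$. Then $\vartheta_0=\beta-\pi/2$, so the triple is admissible. Reflect the profile across the real axis. The Neumann condition makes the even extension of $\Psi$ harmonic.

For Corollary~\ref{cor:merge}, take in addition $\beta=\pi/2$, which is admissible for every $\theta\in(0,\pi/2)$, and reflect across the imaginary axis as well. Contacts with the dry wall become double points, with the same contact pressure on both arcs. The reflected curve is $C^{1,1}$ at $\pm ia$, and hence smooth there by the bootstrap of Step 1. Finally, the equations are invariant under $(t,\Phi)\mapsto(-t,-\Phi)$, which gives the pinch-off. \qed

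\end{document}
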